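\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\tfrac12}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title{Bounding $S(t)$ without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi S(t)$ be the argument of $\zeta(\frac12+it)$. Carneiro, Chandee and Milinovich deduced from the Riemann hypothesis that $|S(t)|\le(\frac14+o(1))\log t/\log\log t$. We prove an unconditional inequality which contains this bound. It shows that if the zeros near height $t$ lie within $\delta$ of the critical line, then
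\[
|S(t)|\le \tfrac{\delta}{2\pi}\log t+\left(\tfrac14+o(1)\right)\tfrac{\log t}{\log\log t},
\]
uniformly for $0\le\delta\le\frac12$. The case $\delta=\frac12$ lowers the best known unconditional constant to $1/(4\pi)$. We also find the constant that replaces $\frac14$ when all but $(\log t)^\theta$ of the nearby zeros lie within $a/\log\log t$ of the line, and we show that it is attained, for every $a$ and $\theta$, by small perturbations of $\zeta(s)$. The main tool is the solution of Beurling's extremal problem in a strip.
\end{abstract}

\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for the non-trivial zeros of the Riemann zeta-function, repeated according to multiplicity. Let $N(t)$ count those with $0<\gamma\le t$, a zero with $\gamma=t$ having weight $\frac12$. The function $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, with the usual conventions, is the irregular part of this count:
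\begin{equation}\label{N}
N(t)=\frac{\vartheta(t)}{\pi}+1+S(t),\qquad \vartheta(t)=\arg\Gamma\big(\tfrac14+\tfrac{it}2\big)-\tfrac t2\log\pi .
\end{equation}

Littlewood \cite{L} showed that the Riemann hypothesis (RH) implies $S(t)\ll\log t/\log\log t$. Goldston and Gonek \cite{GG} brought extremal functions of exponential type to this problem and obtained the constant $\frac12$. Carneiro, Chandee and Milinovich \cite{CCM,CCM2} reduced it to $\frac14$. With the error term later supplied by Carneiro, Chirre and Milinovich \cite{CChM}, their theorem says that RH implies
\begin{equation}\label{CCM}
|S(t)|\le\frac14\,\frac{\log t}{\log\log t}+O\left(\frac{\log t}{(\log\log t)^2}\right).
\end{equation}

Without RH one knows only that $|S(t)|\le(C+o(1))\log t$. Backlund \cite{Ba} had $C=0.137$. Recently Bellotti and Wong \cite{BW} reached $0.10076$ and Amberger \cite{A} reached $0.097$; a further refinement by Bellotti and Wong, reported in \cite{A}, corresponds to about $0.0946$. Some results lie between these two extremes. The Lindel\"of hypothesis gives $S(t)=o(\log t)$ (see \cite[\S13.6]{T}). Selberg's approximate formula for $S(t)$ in \cite{S} is unconditional, with an error governed by the rightmost zero near height $t$. Inoue \cite{I} derived Littlewood's estimate for $\log\zeta(\frac12+it)$ from a zero density condition in short intervals. These intermediate results concern orders of magnitude rather than constants.

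Our aim is to remove the hypothesis from \eqref{CCM} while keeping a sharp main term. For $a\ge0$, let $1/\kappa(a)$ be the largest eigenvalue of the operator
\begin{equation}\label{op}
g\longmapsto\int_{-1/2}^{1/2}\frac{g(v)}{\cosh a(u-v)}\dd v\qquad\text{on }L^2\big[-\hh,\hh\big].
\end{equation}
The function $\kappa$ is continuous and $\kappa(0)=1$. In Appendix A we check that
\begin{equation}\label{kappa}
\max\Big(1,\frac a\pi\Big)\le\kappa(a)\le1+\frac a\pi\qquad\text{and}\qquad \kappa(a)=\frac a\pi+O\Big(\frac1a\Big).
\end{equation}

\begin{theorem}\label{main}
Let $0\le\delta\le\frac12$ and $3\le X\le t$. Then, unconditionally,
\[
|S(t)|\le\frac{\kappa(\delta\log X)}{2}\,\frac{\log t}{\log X}
+O\Bigg(\frac{\sqrt X}{(\log X)^2}+\sum_{\beta>\frac12+\delta}\frac{X^{\beta-1/2}}{1+|\rho-\frac12-it|^2(\log X)^2}\Bigg),
\]
with an absolute implied constant.
\end{theorem}

\begin{corollary}\label{cor}
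Let $t$ be large and $0\le\delta\le\frac12$. If every zero with $|\gamma-t|\le\log t$ has $\beta\le\frac12+\delta$, then, uniformly in $\delta$,
\begin{equation}\label{strip}
|S(t)|\le\frac{\kappa(2\delta\log\log t)}{4}\,\frac{\log t}{\log\log t}+O\left(\frac{\log t}{(\log\log t)^2}\right).
\end{equation}
The main term is at most $\frac{\delta}{2\pi}\log t+\frac14\log t/\log\log t$. With no hypothesis at all,
\begin{equation}\label{uncond}
|S(t)|\le\frac{\log t}{4\pi}+O\left(\frac{\log t}{(\log\log t)^2}\right).
\end{equation}
\end{corollary}

At one end of the range, $\delta=0$, the bound \eqref{strip} is \eqref{CCM}. At the other it gives $C=1/(4\pi)=0.0795\ldots$. A recent preprint of OpenAI \cite{O} proves that $\zeta(s)\ne0$ for $\re s>\frac78$. Given that result we may take $\delta=\frac38$, and the constant in \eqref{uncond} becomes
\[
\frac{3}{16\pi}=0.0596\ldots.
\]
None of our numbered statements depends on \cite{O}.

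A bound of Littlewood's order needs no zero-free region. It is enough that one region near $\frac12+it$ should contain fewer zeros than it trivially could, by a power of $\log t$.

\begin{theorem}\label{local}
Fix $a\ge0$, $0\le\theta<1$ and $\frac12<b\le1$, and put
\[
\omega=\min\Big(2,\ \frac{1-\theta}{b-1/2}\Big).
\]
Let $t\to\infty$ through any set of values, and let $H=H(t)\to\infty$, however slowly. Suppose that at most $(\log t)^{\theta+o(1)}$ zeros satisfy
\begin{equation}\label{region}
\beta-\frac12>\frac{a}{\log\log t}+\frac{(\gamma-t)^2}{H},
\end{equation}
and that these zeros have $\beta\le b$. Then
\[
|S(t)|\le\left(\frac{\kappa(a\omega)}{2\omega}+o(1)\right)\frac{\log t}{\log\log t}.
\]
\end{theorem}

One may always take $b=1$, and for $a=0$ the constant is then $1/(4-4\theta)$. By \cite{O} one may take $b=\frac78$, so that $\omega=2$ whenever $\theta\le\frac14$. Letting $a\to0$, we see that \emph{the constant $\frac14$ of \cite{CCM} remains valid if all but $(\log t)^{1/4}$ of the zeros with $|\gamma-t|\le H$ lie within $o(1/\log\log t)$ of the critical line}. None of these zeros has to lie on the line.

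We do not lower the constant $\frac14$ on RH, nor do we prove that $S(t)=o(\log t)$ unconditionally. Our last theorem shows that neither can be done with the information used here, and that the leading constants in \eqref{uncond} and Theorem \ref{local} are the best which that information allows. Call $Z(s)$ an \emph{$\varepsilon$-perturbation} of $\zeta(s)$ if it has the following two properties.
\begin{itemize}
\item[(a)] The function $s(s-1)\pi^{-s/2}\Gamma(s/2)Z(s)$ is entire of order $1$, real on the real axis, and invariant under $s\mapsto1-s$.
\item[(b)] There is a real function $w$ with $|w(u)|\le\varepsilon\min(1,\log u)$ such that
\[
-\frac{Z'}{Z}(s)=\sum_{n\ge2}\frac{\Lambda(n)}{n^s}+\int_1^\infty\frac{w(u)}{u^s}\dd u\qquad(\re s>1).
\]
\end{itemize}
Define $S_Z(t)$ by \eqref{N}, using the zeros of the function in (a). The proofs of the three results above apply equally to $S_Z(t)$.

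\begin{theorem}\label{sharp}
Assume RH and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] For all $a,\theta,b$ as in Theorem \ref{local}, there is an $\varepsilon$-perturbation $Z$ whose zeros satisfy the hypothesis of that theorem for all large $t$, with $H=\log t$, and for which
\[
\limsup_{t\to\infty}\,|S_Z(t)|\,\frac{\log\log t}{\log t}=\frac{\kappa(a\omega)}{2\omega}.
\]
\item[(ii)] For every $0<\delta\le\frac12$, there is an $\varepsilon$-perturbation $Z$ with no zeros in $\re s>\frac12+\delta$ for which $\limsup_{t\to\infty}|S_Z(t)|/\log t=\delta/(2\pi)$.
\end{itemize}
\end{theorem}

The proofs of \eqref{CCM} use majorants on the real line. These say nothing about the sign of the term contributed by a zero off the critical line. We use instead an entire function whose real part majorizes $\sgn(\re z)$ in a whole strip, and in Section \ref{Sec:Ext} we find the best such function of a given exponential type. Several ingredients are borrowed. The passage from majorants to $S(t)$ follows \cite{GG,CCM2}. Dividing a Fourier transform by a hyperbolic cosine, to obtain positivity in a strip, comes from the discriminant bounds of Odlyzko and Poitou (see \cite{P}). Amberger \cite{A} also majorizes the contribution of a zero by the maximum principle in half-strips, using numerically chosen rational functions. Planting zeros at sparse heights, at the cost of a small continuous change in the primes, is an idea from the theory of Beurling primes \cite{DMV}.

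\section{Preliminary results}

Throughout, $z=x+iy$, $\sgn0=0$, and $\widehat f(\xi)=\int f(x)e^{-ix\xi}\dd x$. Integrals without limits are over $\R$. We set $z_\rho=(\rho-\frac12)/i$. The multiset of the $z_\rho$ is invariant under negation and under conjugation, and $O(\log(|u|+2))$ of its members have real part in $[u,u+1]$. We need the Guinand--Weil explicit formula in its unconditional form \cite[Lemma 1]{GG}.

\begin{lemma}\label{GW}
Let $h$ be an even real entire function with $h(z)\ll(1+x^2)^{-1}$ for $|y|\le1$. Then
\[
\sum_\rho h(z_\rho)=2h\big(\tfrac i2\big)+\frac1\pi\int h(u)\,\vartheta'(u)\dd u-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h(\log n).
\]
\end{lemma}

The next lemma turns a majorant in a strip into a bound for $S(t)$.

\begin{lemma}\label{basic}
Let $0\le\delta\le\frac12$, let $F$ be a real entire function, and put
\[
E(z)=F(z)-\sgn x,\qquad E^*(z)=|E(z)|+|E(-z)|.
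\]
Suppose that $\re E(z)\ge0$ for $|y|\le\delta$, and that $(1+x^2)E(z)$ is bounded for $|y|\le1$. Then for $t\ge3$, with an absolute implied constant,
\begin{multline*}
|S(t)|\le\frac{\log t}{4\pi}\int E(v)\dd v+O\bigg(\int E(v)\Big(1+\sqrt{|v|/t}\Big)\dd v+E^*\big(t+\tfrac i2\big)\\
+\sum_{n\ge2}\frac{\Lambda(n)\,|\widehat{F'}(\log n)|}{\sqrt n\,\log n}+\sum_{\beta>\frac12+\delta}E^*(t-z_\rho)\bigg).
\end{multline*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{GW} to $h(z)=\frac12\{F(t+z)+F(t-z)\}$. This function is the sum of $\frac12\{E(t+z)+E(t-z)\}$ and the indicator of $|x|\le t$, the latter taking the value $\frac12$ when $|x|=t$. By \eqref{N} and the symmetries of the zeros,
\begin{equation}\label{identity}
\begin{split}
2S(t)=\frac1\pi\int E(v)\,\vartheta'(t-v)\dd v&-\sum_\rho\re E(t-z_\rho)\\
&+2\re E\big(t+\tfrac i2\big)-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,\widehat h(\log n).
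\end{split}
\end{equation}
In the integral we have $E(v)\ge0$, and Stirling's formula gives
\[
2\vartheta'(t-v)\le\log(t+|v|)+O(1)\le\log t+\sqrt{|v|/t}+O(1).
\]
The zeros with $|\beta-\frac12|\le\delta$ contribute at most $0$ to the right side of \eqref{identity}. The remaining $z_\rho$ come in conjugate pairs, and $|E(\bar z)|=|E(z)|$. Finally, $F'$ is integrable by Cauchy's estimate, and $|\xi\,\widehat h(\xi)|=|\widehat{h'}(\xi)|\le|\widehat{F'}(\xi)|$. This proves the bound for $S(t)$.

The identity \eqref{identity} also holds with $-F(-z)$ and $-E(-z)$ in place of $F(z)$ and $E(z)$. The same steps then give the bound for $-S(t)$.
\end{proof}

\section{Bounding $S(t)$: Proof of Theorem \ref{main}}

We use the following extremal functions, which are constructed in Section \ref{Sec:Ext}.

\begin{lemma}\label{extremal}
For each $a\ge0$ there is a real entire function $F_a$ of exponential type at most $1$ such that $E_a(z)=F_a(z)-\sgn x$ has the following properties, with absolute implied constants.
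\begin{itemize}
\item[(i)] $\re E_a(z)\ge0$ for $|y|\le a$.
\item[(ii)] $\int E_a(x)\dd x=2\pi\kappa(a)$. This is the least possible value for a real entire function of exponential type at most $1$ with property {\rm(i)}.
\item[(iii)] $E_a(z)\ll(1+a)^5e^{|y|}/(1+x^2)$ for all $z$, and $E_a(z)\ll e^{|y|}/(1+|z|^2)$ for $|y|\ge a$.
\item[(iv)] $\widehat{F_a'}(\xi)\ll\max(0,1-|\xi|)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Delta=\log X$ and $a=\delta\Delta$, and apply Lemma \ref{basic} to $F(z)=F_a(\Delta z)$. By (ii) we have $\int E=2\pi\kappa(a)/\Delta$, which gives the main term. By \eqref{kappa} and the first bound in (iii), the first error term is
\[
\ll1+(\log t)^5t^{-1/2}\ll1\ll\sqrt X/\Delta^2.
\]
The second bound in (iii) gives $E^*(t+\frac i2)\ll\sqrt X/\Delta^2$, and also
\[
E^*(t-z_\rho)\ll\frac{X^{\beta-1/2}}{1+\Delta^2|\rho-\frac12-it|^2}\qquad\big(\beta>\hh+\delta\big).
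\]
Since $\widehat{F'}(\xi)=\widehat{F_a'}(\xi/\Delta)$, part (iv) and Chebyshev's bound show that the sum over prime powers is
\[
\ll\frac1{\log X}\sum_{2\le n\le X}\frac{\Lambda(n)\log(X/n)}{\sqrt n\,\log n}\ll\frac{\sqrt X}{(\log X)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $X=(\log t)^2$ in Theorem \ref{main}. The sum over zeros is
\[
\ll\frac{\sqrt X}{(\log X)^2}\sum_{|\gamma-t|>\log t}\frac1{(\gamma-t)^2}\ll\frac{\sqrt X}{(\log X)^2},
\]
which proves \eqref{strip}. The other assertions follow from \eqref{kappa}, the hypothesis being automatic when $\delta=\frac12$.
\end{proof}

\section{Localizing the hypothesis: Proof of Theorem \ref{local}}

Here we need majorants that decay faster than $F_a$. For $a>0$ let
\[
k_a(x)=\frac1{2a}\sech\frac{\pi x}{2a},\qquad\text{so that}\qquad\widehat{k_a}(\xi)=\sech(a\xi).
\]
This is a probability density with variance $a^2$, and its mass outside $[-r,r]$ is $O(e^{-\pi r/(2a)})$. When $a=0$ we read $k_0$ as the unit mass at the origin and omit such exponential terms.

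Say that $\varphi$ is \emph{admissible of width $\tau$} if it has only real zeros and $\varphi(z)=\int g(u)e^{iuz}\dd u$ for an even probability density $g$ of bounded variation supported in $[-\frac\tau2,\frac\tau2]$. A product of admissible functions is admissible, and the widths add. The next two lemmas are proved in Section \ref{Sec:Ext}.

\begin{lemma}\label{eigen}
For each $a\ge0$ there is an admissible function $\varphi_a$ of width $1$ such that
\[
\int\varphi_a^2=2\pi\kappa(a)\int\varphi_a^2\,k_a\qquad\text{and}\qquad|\varphi_a(z)|^2\ll\frac{\kappa(a)^2\,e^{|y|}}{1+|z|^2}.
\]
\end{lemma}

\begin{lemma}\label{construct}
Let $\varphi$ be admissible of width $\tau$, let $a\ge0$, and put $c=(\int\varphi^2k_a)^{-1}$. There is a real entire function $F$ of exponential type at most $\tau$ such that $E(z)=F(z)-\sgn x$ satisfies $\re E(z)\ge0$ for $|y|\le a$ and $\int E=c\int\varphi^2$. Moreover, for $z\in\C$ and $0\le s\le a/2$,
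\begin{equation}\label{Ebound}
E(z)\ll c\int|\varphi(z-is-v)|^2k_a(v)\dd v+e^{-\pi|x|/(2a)},
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{local}]
Write $L=\log t$ and $\ell=\log\log t$. There is an absolute constant $c_0>0$ such that
\begin{equation}\label{sinc}
\Big|\frac{\sin z}{z}\Big|\le\exp\big(|y|-c_0\min(x^2,1)\big)\qquad(z\in\C).
\end{equation}
Near $0$ this follows from the Taylor expansion. Elsewhere it follows by compactness, since $e^{-|y|}|\sin z/z|$ is less than $1$ for $z\ne0$ and tends to $0$ at infinity.

Fix $a'>a$ and $0<\omega'<\omega''<\omega$, and then fix a small $\eta>0$. Implied constants may depend on these numbers. Put
\[
\delta=a'/\ell,\qquad\Delta=\omega'\ell,\qquad\alpha=\delta\Delta=a'\omega',\qquad n=\lceil4\ell/c_0\rceil.
\]
The function
\[
\varphi(z)=\varphi_\alpha(\Delta z)\Big(\frac{\sin\eta z}{\eta z}\Big)^n
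\]
is admissible of width $\tau=\Delta+2n\eta$, and $\tau\le\omega''\ell$ if $\eta$ is small enough. Let $F$ be given by Lemma \ref{construct} for this $\varphi$ and the strip $|y|\le\delta$.

After the substitution $x=v/\Delta$, the second factor of $\varphi(x)$ tends to $1$ for each fixed $v$, because $n/\Delta^2\to0$. Dominated convergence and Lemma \ref{eigen} therefore give $c\ll1$ and
\begin{equation}\label{mass}
\int E=\frac{2\pi\kappa(\alpha)+o(1)}{\Delta}.
\end{equation}

Next we claim that
\begin{equation}\label{gauss}
E(z)\ll\frac{\exp\big(\tau|y|-2\ell\min(\eta^2x^2,1)\big)}{1+\ell^2x^2}.
\end{equation}
Use \eqref{Ebound} with $s=0$. The range $|v|\le|x|/2$ is acceptable by Lemma \ref{eigen}, \eqref{sinc} and the choice of $n$. Everything else is $\ll\exp(\tau|y|-\pi\ell|x|/(4a'))$. This is acceptable when $\eta\le\pi/(16a')$, since $\min(\eta^2x^2,1)\le\eta|x|$.

Now apply Lemma \ref{basic}. The function $\widehat{F'}(\xi)=2+i\xi\widehat E(\xi)$ vanishes for $|\xi|\ge\tau$ by the Paley--Wiener theorem, and so it is bounded, by \eqref{mass}. Together with \eqref{gauss}, this shows that the first three error terms are $\ll e^{\tau/2}\le L^{\omega''/2}$. The zeros satisfying \eqref{region} contribute at most $L^{\theta+\omega''(b-1/2)+o(1)}$. Both amounts are $o(L/\ell)$, because $\omega''<\omega$.

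Any other zero with $\beta>\frac12+\delta$ satisfies
\[
(\gamma-t)^2>\frac{(a'-a)H}{\ell}\qquad\text{and}\qquad\tau\big(\beta-\hh\big)\le2a+2\ell\min\Big(\frac{(\gamma-t)^2}{H},1\Big).
\]
Once $H\ge\eta^{-2}$, the numerator in \eqref{gauss} is therefore bounded at $z=\pm(t-z_\rho)$. These zeros contribute
\[
\ll\frac1{\ell^2}\sum_{(\gamma-t)^2>(a'-a)H/\ell}\frac1{(\gamma-t)^2}\ll\frac L{\ell^2}\Big(1+\frac\ell H\Big)=o\Big(\frac L\ell\Big).
\]
Hence $|S(t)|\le\big(\kappa(a'\omega')/(2\omega')+o(1)\big)L/\ell$. We finish by letting $a'\to a$ and $\omega'\to\omega$.
\end{proof}

\section{Optimality of the constants: Proof of Theorem \ref{sharp}}

Let $Z$ be an $\varepsilon$-perturbation of $\zeta$. The standard arguments, starting from (a) and (b), show that its non-trivial zeros lie in $0\le\beta\le1$, that $O(\log(|u|+2))$ of them have ordinate in $[u,u+1]$, and that Lemma \ref{GW} holds with the extra term
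\[
-\frac1\pi\int_1^\infty\frac{w(u)}{\sqrt u}\,\widehat h(\log u)\dd u .
\]
This term obeys the bounds that we used for the sum over prime powers. Thus Theorems \ref{main} and \ref{local} and Corollary \ref{cor} hold for $Z$, which gives the upper bounds in Theorem \ref{sharp}.

For the lower bounds we move the zeros of $\zeta$ near a height $T$ so as to create one zero of high multiplicity. The pattern comes from the following dual form of the extremal problem, proved in Section \ref{Sec:Ext}.

\begin{lemma}\label{dual}
Let $\alpha\ge0$ and $0<m_0<2\pi\kappa(\alpha)$. There is a real Schwartz function $q\ge-1$ with $\widehat q(\xi)=-m_0\sech(\alpha\xi)$ for $|\xi|\le1$.
\end{lemma}

In this section we write
\[
L=\log2T,\qquad\ell=\log L,\qquad D=\frac1{2\pi}\log\frac T{2\pi},\qquad W=L^\eta,
\]
where $\eta>0$ is fixed after all the other parameters and is small in terms of them. Implied constants may depend on the fixed parameters but not on $T$. We also fix an even smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

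There are arbitrarily large $T$ such that
\begin{equation}\label{goodT}
|S(t)|\le W\qquad\text{for }|t-T|\le2W.
\end{equation}
Indeed, since $N$ is non-decreasing, a point where $|S|>W$ is an endpoint of an interval of length $1/L$ on which $|S|>W/2$. If \eqref{goodT} failed for all large $T$, we would have $\int_0^T|S|^{2k}\gg_k TW^{2k-1}/L$. For large $k$ this contradicts Selberg's estimate $\int_0^T|S|^{2k}\ll_kT(\log\log T)^k$ from \cite{S}. From now on $T$ is large and satisfies \eqref{goodT}.

\subsection{A continuous model}
We first choose heights $0\le y_1\le y_2<\frac12$ with $y_2$ fixed, a number $m>0$, and real functions $Q\ge-1$ and $r$. They will satisfy $Q(x),r(x)\ll_A(1+|x|)^{-A}$ for every $A$, as well as $\sup|r|=o(1)$ and
\begin{equation}\label{model}
m+\widehat Q(\xi)\cosh(y_1\xi)+\widehat r(\xi)\cosh(y_2\xi)=0\qquad\text{for }|\xi|\le U:=\frac{3\ell}{1/2-y_2}.
\end{equation}

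For part (ii), fix $y_1=y_2$ slightly less than $\delta$, and take $m=2y_1$, $Q=-2y_1k_{y_1}$ and $r=0$.

For part (i), fix $\omega'$ slightly larger than $\omega$. By the definition of $\omega$ we can fix $y_2\in(0,\frac12)$ so that
\begin{equation}\label{cases}
\text{either}\quad\omega'y_2>1,\qquad\text{or}\quad\omega'y_2>1-\theta\ \text{ and }\ y_2\le b-\hh.
\end{equation}
Let $\alpha=a\omega'$, fix $m_0$ slightly less than $2\pi\kappa(\alpha)$, and take $q$ from Lemma \ref{dual}. With $\Delta=\omega'\ell$, put $y_1=a/\ell$, $m=m_0/\Delta$ and $Q(x)=q(\Delta x)$, and define $r$ by
\[
\widehat r(\xi)=-\frac1\Delta\Big\{m_0+\widehat q\Big(\frac\xi\Delta\Big)\cosh\frac{\alpha\xi}\Delta\Big\}\,\chi\Big(\frac\xi U\Big)\sech(y_2\xi).
\]
Then \eqref{model} holds. The expression in braces vanishes for $|\xi|\le\Delta$, and $U/\Delta$ is constant. Hence $\widehat r$ and each of its derivatives have $L^1$-norm $O(e^{-y_2\Delta})$, and
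\begin{equation}\label{rsmall}
r(x)\ll_AL^{-\omega'y_2}(1+|x|)^{-A}.
\end{equation}

In both cases, fix a small $\lambda>0$, put $\mu=2\sup|r|$, and let $J$ be the indicator of $[-W/2,W/2]$. Define
\begin{align*}
p_0&=1-(1-\lambda+\mu)J,\\
p_1&=(1-\lambda)\,J*k_{y_1}+(1-2\lambda)Q,\\
p_2&=\mu\,J*k_{y_2}+(1-2\lambda)r,
\end{align*}
where $Q$ and $r$ are cut off outside $[-W/3,W/3]$ and the convolutions are cut off outside $[-W,W]$. On $[-W/3,W/3]$ both convolutions are $1-o(1)$. Hence $p_1,p_2\ge0$, and also $p_0\ge\lambda/2$. The cutoffs change each function by $O_A(W^{-A})$ in $L^1$. The terms involving $J$ cancel in the following expression, so \eqref{model} gives
\begin{equation}\label{model2}
(1-2\lambda)m+\widehat{p_0-1}(\xi)+\sum_{j=1}^2\widehat{p_j}(\xi)\cosh(y_j\xi)\ll\frac1L\qquad(|\xi|\le U).
\end{equation}

\subsection{Discretization}
The \emph{old points} are the numbers $\gamma-T$ in $[-2W,2W]$. By \eqref{N} and \eqref{goodT}, the number of them up to $x$ is $D(x+2W)+O(W)$. The \emph{new points} are of three kinds.
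\begin{itemize}
\item The origin, repeated $\lfloor(1-2\lambda)Dm\rfloor$ times.
\item For $j=1,2$, the pairs $x\pm iy_j$, where $x\in[-W,W]$ runs over the places at which $\frac D2\int_{-W}^xp_j$ first reaches a positive integer.
\item The \emph{free points}. These are the old points outside $[-W,W]$, together with the places $x\in[-W,W]$ at which $D\int_{-W}^xp_0$ is a positive integer.
\end{itemize}
By \eqref{model2} at $\xi=0$, the numbers of old and new points differ by $O(W)$. We make them equal by adding or deleting free points in $[-W,W]$. The number of free points up to $x$ is then $D\int_{-2W}^xp_0+O(W)$. Put
\[
G(\xi)=\sum_{z\text{ new}}e^{-i\xi z}-\sum_{z\text{ old}}e^{-i\xi z}.
\]
Then $G(0)=0$ and $G(-\xi)=\overline{G(\xi)}$. Partial summation and \eqref{model2} give
\begin{equation}\label{G}
G(\xi)\ll W^2(1+|\xi|)\,e^{y_2|\xi|}\qquad(|\xi|\le U).
\end{equation}

\subsection{Removing the low frequencies}
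Let $U_0=4\log W/(\frac12-y_2)$, so that $2U_0\le U$. Below, $C$ denotes various constants that depend only on $y_2$. Since $G(0)=0$, there is a real Schwartz function $V$ with
\[
i\xi\,\widehat V(\xi)=\chi(\xi/U_0)\,G(\xi).
\]
By \eqref{G} we have $V'\ll W^C$. Only points with real part in $[-W,W]$ contribute to $G$, and there are $O(LW)$ of them. Integrating by parts in the inversion formula, one point at a time, we get $V'(x)\ll_ALW^C|x|^{-A}$ for $|x|\ge2W$. It follows that $V\ll W^C$ and $\int_{|x|>2W}|V|\ll1/L$.

Move each free point $x$ to $x+v(x)$, where $v=V/(Dp_0)\ll W^C/L$. This changes $G(\xi)$ by
\[
-i\xi\sum_{x\text{ free}}v(x)e^{-i\xi x}+O\Big(\frac{\xi^2W^C}{L}\Big)=-i\xi\,\widehat V(\xi)+O\Big(\frac{|\xi|(1+|\xi|)W^C}{L}\Big).
\]
In the last step we used partial summation and the fact that $1/p_0$ is a bounded step function with two jumps. So $G$ is replaced by
\[
G_1(\xi)=\big(1-\chi(\xi/U_0)\big)G(\xi)+O\big(|\xi|(1+|\xi|)W^C/L\big).
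\]
If $\eta$ is small enough, we deduce that
\begin{equation}\label{G1}
e^{-\xi/2}\,G_1(\xi)\ll\frac{\min(1,\xi)}{W}\qquad(\xi\ge0).
\end{equation}
For $\xi\le U_0$ this is immediate. For $U_0\le\xi\le U$ it follows from \eqref{G}. For $\xi\ge U$ it follows from the trivial bound $G_1(\xi)\ll LWe^{y_2\xi}$.

\subsection{Conclusion}
Replace the zeros $\frac12\pm i(T+z)$ with $z$ old by the zeros $\frac12\pm i(T+z)$ with $z$ new, the free points being in their final positions. This preserves the symmetries of the zeros. Since $1/(s-\rho)=\int_1^\infty u^{\rho-1-s}\dd u$ for $\re s>1$, the replacement adds $\int_1^\infty w_T(u)u^{-s}\dd u$ to $-\zeta'/\zeta$, where
\[
w_T(u)=-2u^{-1/2}\re\big(u^{-iT}G_1(\log u)\big)\ll\frac{\min(1,\log u)}{W}
\]
by \eqref{G1}.

Carry this out at heights $T_1,T_2,\dots$ with $T_{j+1}>T_j^2$. Let the fixed parameters vary with $j$, so that $\lambda\to0$, and so that $\omega'\to\omega$ and $m_0\to2\pi\kappa(a\omega)$ in part (i), while $y_1\to\delta$ in part (ii). Choose $T_j$ after the $j$-th set of parameters, so large that $|w_{T_j}(u)|\le2^{-j}\varepsilon\min(1,\log u)$. If $\frac12\pm iz_n$ are the resulting zeros, define $Z$ by
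\[
s(s-1)\pi^{-s/2}\Gamma(s/2)Z(s)=\prod_n\Big(1+\frac{(s-\frac12)^2}{z_n^2}\Big).
\]
Property (a) is clear. Comparison with Hadamard's product for $\zeta$ gives (b), with $w=\sum_jw_{T_j}$.

At $T=T_j$ the function $S_Z$ jumps by at least $\lfloor(1-2\lambda)Dm\rfloor$, so one of its one-sided limits is at least half of this in modulus. That half is asymptotic to $\frac{\kappa(a\omega)}{2\omega}L/\ell$ in part (i), and to $\frac\delta{2\pi}L$ in part (ii).

It remains to check the position of the zeros, which is clear in part (ii). In part (i), a zero satisfying \eqref{region} with $H=\log t$ and $t$ large must come from a height $T=T_j$ with $t\sim T$. The points at height $y_1=a/\log\log2T$ then do not satisfy \eqref{region}. By \eqref{rsmall}, the number of points at height $y_2$ is at most
\[
D\int p_2\ll WL^{1-\omega'y_2}.
\]
In the first case of \eqref{cases} there are therefore none. In the second there are at most $L^\theta$, and the corresponding zeros have $\beta\le b$. This proves Theorem \ref{sharp}.\qed

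\section{Extremal functions}\label{Sec:Ext}

\subsection{Beurling's problem in a strip}
Beurling found the entire function of given exponential type that majorizes $\sgn x$ on $\R$ with least error in $L^1$; see \cite{V}. His theorem is the case $a=0$ of Lemma \ref{extremal}(i) and (ii). For $a>0$, the even part of the problem leads to the operator \eqref{op}. For the odd part we use the Laplace transform construction of Holt and Vaaler \cite{HV}, which rests on Schoenberg's theory of P\'olya frequency functions \cite{Sch}. We include the short argument that we need.

If $g\in L^2[-\frac12,\frac12]$ and $\varphi(z)=\int g(u)e^{iuz}\dd u$, then
\[
\int|\varphi|^2=2\pi\|g\|_2^2,\qquad\int|\varphi|^2k_a=\iint\frac{g(u)\overline{g(v)}}{\cosh a(u-v)}\dd u\dd v.
\]
Every integrable function $\Phi\ge0$ of exponential type at most $1$ equals $|\varphi|^2$ on $\R$ for some such $\varphi$, by \cite[Theorem 7.5.1]{Bo} and the Paley--Wiener theorem. Hence
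\begin{equation}\label{ray}
\int\Phi\ge2\pi\kappa(a)\int\Phi\,k_a,
\end{equation}
with equality precisely when $g$ lies in the top eigenspace of \eqref{op}.

\subsection{Proof of Lemma \ref{eigen}}
Write $\kappa=\kappa(a)$. The kernel in \eqref{op} is continuous, symmetric and strictly positive. By the Perron--Jentzsch theorem the top eigenvalue is simple and has a positive eigenfunction $g$, which must then be even. Normalize $\int g=1$, extend $g$ by zero, and put $\varphi_a(z)=\int g(u)e^{iuz}\dd u$. Equality holds in \eqref{ray} for $\Phi=\varphi_a^2$.

The eigenvalue equation exhibits $g/\kappa$ as an average over $v$ of the functions
\[
u\mapsto\mathbf 1_{[-1/2,1/2]}(u)\sech a(u-v).
\]
Each of these has maximum $1$ and total variation $2$. Therefore
\begin{equation}\label{g}
0\le g\le\kappa,\qquad\operatorname{Var}(g)\le2\kappa,
\end{equation}
and so $|\varphi_a(z)|\le e^{|y|/2}\min(1,2\kappa/|z|)$.

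Suppose that $\varphi_a$ had a non-real zero $z_0$. Then $\varphi_a(z)(z-\bar z_0)/(z-z_0)$ would have the same exponential type and the same modulus on $\R$. It would thus come from a second, independent, top eigenfunction. This is impossible, so $\varphi_a$ is admissible.\qed

\subsection{Proof of Lemma \ref{construct}}
By Hadamard's theorem, $\varphi(z)=\prod_j(1-z^2/x_j^2)$ with $0<x_1\le x_2\le\cdots$ and $\sum x_j^{-2}<\infty$. Let $Y_j,Y_j'$ be independent random variables with density $\frac12e^{-|u|}$, and put $Y=\sum_j(Y_j+Y_j')/x_j$. Then $Y$ is symmetric and
\[
\mathbb E\,e^{zY}=\varphi(z)^{-2}\qquad(|x|<x_1).
\]
For $x>-x_1$ define
\[
B(z)=1-\varphi(z)^2\,\mathbb E\,e^{-z|Y|}.
\]
When $|x|<x_1$ we have $B(z)+B(-z)=2-2\varphi(z)^2\,\mathbb E\cosh(zY)=0$. Thus $B$ extends to an odd real entire function, and
\begin{equation}\label{B}
|B(z)-\sgn x|\le|\varphi(z)|^2\qquad(z\in\C).
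\end{equation}
This is clear for $x>0$. It follows for $x<0$ by oddness, and for $x=0$ by averaging the two one-sided limits. Now put
\[
f=B+c\,\varphi^2,\qquad F(z)=\int f(z-v)\,k_a(v)\dd v.
\]
Both are real entire functions of size $O(c\,e^{\tau|y|})$. Since $|\varphi|\le1$ on $\R$, we have $c\ge1$, and hence $f(x)\ge\sgn x$ on $\R$.

The function $f$ is bounded on $\R$ and has compact spectrum, and $\cosh(a\xi)\widehat{k_a}(\xi)=1$. Therefore
\[
\re F(x\pm ia)=\tfrac12\{F(x+ia)+F(x-ia)\}=f(x)\ge\sgn x.
\]
The odd part $B*k_a$ of $F$ is purely imaginary on the imaginary axis. The even part $K=c\,\varphi^2*k_a$ satisfies $K(0)=1$ and $\widehat K(\xi)=2\pi c\,(g*g)(\xi)\sech(a\xi)\ge0$. Hence
\[
\re F(iy)=K(iy)=\frac1{2\pi}\int\widehat K(\xi)\cosh(y\xi)\dd\xi\ge K(0)=1.
\]
The harmonic function $\re F$ is bounded in $|y|\le a$. By the minimum principle in each half of this strip, it is at least $1$ for $x\ge0$ and at least $-1$ for $x\le0$. Thus $\re E\ge0$ for $|y|\le a$.

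For $0\le s\le a/2$ we have $|k_a(v+is)|\le\sqrt2\,k_a(v)$ and $\int k_a(v+is)\dd v=1$. Moving the line of integration gives
\begin{multline*}
E(z)=\int\big\{f(z-is-v)-\sgn(x-v)\big\}k_a(v+is)\dd v\\
+\int\big\{\sgn(x-v)-\sgn x\big\}k_a(v+is)\dd v.
\end{multline*}
The second integrand vanishes for $|v|<|x|$, so \eqref{Ebound} follows from \eqref{B}. In particular $E$ is integrable on $\R$. Its even part is $K$, and so $\int E=c\int\varphi^2$.\qed

\subsection{Proof of Lemma \ref{extremal}}
Let $F_a$ be the function just constructed, with $\varphi=\varphi_a$, and keep the notation of the last two proofs. Part (i) holds, and $\int E_a=c\int\varphi_a^2=2\pi\kappa$. Since $\|g\|_2\ge\|g\|_1=1$, we also have $c=\kappa/\|g\|_2^2\le\kappa\le1+a$.

\subsubsection*{Proof of part {\rm(ii)}}
Let $F$ be a competitor for which $F-\sgn$ is integrable, and put $K_1(z)=\frac12\{F(z)+F(-z)\}$. Then $K_1$ is integrable and $\int K_1=\int(F-\sgn)$. Moreover $K_1(0)=F(0)\ge1$ by continuity, and $\re K_1\ge0$ for $|y|\le a$. The function $\Phi(z)=\frac12\{K_1(z+ia)+K_1(z-ia)\}$ has exponential type at most $1$ and is non-negative on $\R$. It is integrable by the Plancherel--P\'olya theorem, and $\widehat\Phi(\xi)=\cosh(a\xi)\widehat{K_1}(\xi)$. Thus $K_1=\Phi*k_a$, and \eqref{ray} gives
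\[
\int K_1=\int\Phi\ge2\pi\kappa\,K_1(0)\ge2\pi\kappa.
\]

\subsubsection*{Proof of part {\rm(iii)}}
Insert the bound of Lemma \ref{eigen} into \eqref{Ebound}, and use the inequality $1+|z|^2\le2(1+|z-z'|^2)(1+|z'|^2)$ with $z'=v+is$. This gives
\[
E_a(z)\ll\frac{(1+a)^5e^{|y-s|}}{1+|z|^2}+\frac{1+a^2}{1+x^2}.
\]
The choice $s=0$ proves the first bound. For the second we may assume $y\ge a$, by symmetry, and take $s=a/2$. It then suffices to note that $(1+a)^5e^{-a/2}\ll1$ and that
\[
\frac{1+a^2}{1+x^2}\le\frac{(1+y^2)^2}{1+|z|^2}\ll\frac{e^y}{1+|z|^2}.
\]

\subsubsection*{Proof of part {\rm(iv)}}
We have $\widehat{F_a'}(\xi)=\sech(a\xi)\widehat{f'}(\xi)$, where
\[
\widehat{f'}(\xi)=2+i\xi\,\widehat{(f-\sgn)}(\xi)
\]
is continuous and vanishes for $|\xi|\ge1$. The function $f-\sgn$ is non-negative and has integral $2\pi\kappa$. Hence $|\widehat{F_a'}(\xi)|\le(2+2\pi\kappa|\xi|)\sech(a\xi)\ll1$ for $|\xi|\le\frac12$.

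For $\frac12\le|\xi|\le1$ it is enough to show that $\widehat{f'}$ is Lipschitz on $[-1,1]$ with constant $O(\kappa^3)$, because $\kappa^3\sech(a/2)\ll1$. Write $f-\sgn=c\,\varphi_a^2+R$ with $R=B-\sgn$. The transform of $c\,\varphi_a^2$ is $2\pi c\,g*g$, whose Lipschitz constant is $O(\kappa^3)$ by \eqref{g}. Again by \eqref{g}, at least half the mass of $g$ lies in $|u|\ge1/(4\kappa)$, so $\varphi_a(iy)\ge\frac12\cosh(y/(4\kappa))$. For $x>0$ it follows that
\[
\mathbb E\,e^{-x|Y|}=\frac1\pi\int\frac{x}{x^2+y^2}\,\frac{\mathrm dy}{\varphi_a(iy)^2}\ll\frac\kappa x.
\]
Thus $\int|xR(x)|\dd x\ll\kappa\int\varphi_a^2\ll\kappa^2$, and $\widehat R$ has Lipschitz constant $O(\kappa^2)$. This completes the proof.\qed

\subsection{Proof of Lemma \ref{dual}}
Let $\mathcal A$ be the non-empty affine space of real Schwartz functions $q$ with $\widehat q(\xi)=-m_0\sech(\alpha\xi)$ on $[-1,1]$. Let $\mathcal C$ be the open convex set of real functions in $C_0(\R)$ whose infimum exceeds $-1$. Suppose that these sets are disjoint. By the Hahn--Banach theorem there is a non-zero finite real measure $\nu$ such that
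\[
\int q\dd\nu\le\int q_1\dd\nu\qquad(q\in\mathcal A,\ q_1\in\mathcal C).
\]
Since $\mathcal C$ contains every non-negative function in $C_0(\R)$, we have $\nu\ge0$. Taking the infimum over $q_1$ then gives $\int q\dd\nu\le-\nu(\R)$ on $\mathcal A$.

A linear functional that is bounded above on an affine space is constant there. Hence $\widehat\nu$ is supported in $[-1,1]$, and $\mathrm d\nu=\Phi\dd x$ with $\Phi$ as in \eqref{ray}. For $q\in\mathcal A$, Parseval's formula now gives
\[
\int q\dd\nu=-m_0\int\Phi\,k_\alpha\ge-\frac{m_0}{2\pi\kappa(\alpha)}\,\nu(\R)>-\nu(\R),
\]
a contradiction.\qed

\section{Appendix A}

We verify \eqref{kappa}. Since $\sech\le1$, we have $\kappa(a)\ge1$. Since $k_a\le1/(2a)$, the case of equality in \eqref{ray} gives $\kappa(a)\ge a/\pi$.

Testing \eqref{op} with $g=1$, and using $1-\frac12u^2\le\sech u\le2e^{-|u|}$, we find that
\[
\frac1{\kappa(a)}\ge\int_{-1}^1(1-|u|)\sech(au)\dd u\ge\max\Big(1-\frac{a^2}{12},\ \frac\pi a-\frac4{a^2}\Big).
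\]
The first entry is at least $(1+a/\pi)^{-1}$ when $a(a+\pi)\le12$, and hence for $a\le2.2$. The second is at least $(1+a/\pi)^{-1}$ when $(\pi-4/\pi)a\ge4$, and hence for $a\ge2.2$. Therefore $\kappa(a)\le1+a/\pi$.

Finally, take $g(u)=\sqrt2\cos\pi u$ on $[-\frac12,\frac12]$, extended by zero. Then
\[
\int g(v+u)g(v)\dd v=1-\tfrac12\|g(\cdot+u)-g\|_2^2\ge1-\tfrac12\pi^2u^2.
\]
Integrating against $\sech(au)$ gives $1/\kappa(a)\ge\pi/a-O(a^{-3})$. Together with the bounds already proved, this shows that $\kappa(a)=a/\pi+O(1/a)$.

\end{document}
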